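\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\headline}[1]{\vspace{0.08in}\noindent\textbf{Theorem #1: }}
\newcommand{\resume}{\vspace{0.08in}\noindent}

\title{The Primitive Complexity of Endowed Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market with submodular bidders may have no Walrasian equilibrium. Babaioff, Dobzinski and Oren [EC'18] showed that an equilibrium does exist if the bidders exhibit an endowment effect that multiplies the value of the items they own by $\alpha\geq 2$. Their proof starts from a locally optimal allocation, which is hard to find. It has remained open whether some endowed equilibrium can be found efficiently, perhaps for a larger $\alpha$.

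We show that the answer is negative for every $\alpha$, already with two bidders. With $m$ items, a randomized algorithm needs $2^{\Omega(m)}$ value and demand queries, even if it is given one of the two valuations in full. A randomized protocol needs $2^{\Omega(m)}$ bits of communication. For explicitly given coverage valuations the problem is PLS-complete. The same bounds hold for the weaker task of finding an allocation in which no item is worth more than $\alpha$ times as much, at the margin, to another bidder as to its owner. To handle demand queries we use an idea of Babaioff, Dobzinski and Kupfer: a dense random family of decoy bundles makes the answer to a demand query depend on only a few bundles.
\end{abstract}

\section{Introduction}

Item prices are the simplest way to clear a market. In a Walrasian equilibrium every item has a price, every bidder receives a bundle that maximizes his profit, and all items are sold. Such an equilibrium exists for gross substitutes valuations \cite{KC82,GS99}, but it can fail to exist even for two submodular bidders. This has led to several relaxations of the concept. For each of them one should ask both whether an equilibrium exists and whether a market can reach it.

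\paragraph{Endowed Equilibria.} People tend to value an item more once they own it \cite{KKT90}. Babaioff, Dobzinski and Oren \cite{BDO18} showed that this bias restores existence. In their model a bidder with valuation $v$ who owns the bundle $S$ values a bundle $T$ at $v(T)+(\alpha-1)\,v(T\cap S)$, where $\alpha\geq 1$ is the intensity of the effect. An \emph{$\alpha$-endowed equilibrium} is a Walrasian equilibrium with respect to these valuations. Their main theorem is that a $2$-endowed equilibrium exists whenever the valuations are submodular. Ezra, Feldman and Friedler \cite{EFF20} later obtained existence for wider classes of valuations under other forms of the effect.

The proof in \cite{BDO18} shows that every \emph{local optimum} can be supported by prices. Here a local optimum is an allocation whose welfare cannot be improved by moving one item. The same paper shows that finding a local optimum is PLS-hard and takes exponentially many queries. Babichenko, Dobzinski and Nisan \cite{BDN19} show that it also takes exponential communication.

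These results rule out one route to an equilibrium, but they leave open whether an equilibrium can be found efficiently. There are reasons to hope that it can. An \emph{approximate} local optimum is enough when $\alpha>2$ (Lemma~\ref{lem:stable}), and the set of equilibria grows with $\alpha$. Nor is welfare an obstacle. An $\alpha$-endowed equilibrium is only guaranteed a $1/\alpha$ fraction of the optimal welfare, and the greedy algorithm already achieves one half \cite{LLN06}. To the best of our knowledge, neither an efficient algorithm nor a lower bound was known for any $\alpha\geq 2$.

\paragraph{Connection to Primitive Complexity.} A natural way to look for an equilibrium is to post item prices, observe what a bidder buys, and repeat. Babaioff, Dobzinski and Kupfer \cite{BDK23} proposed to measure the difficulty of a task by the number of such steps, which they call its \emph{primitive complexity}. Up to a constant factor this is the number of value and demand queries.

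Lower bounds in this model are delicate, because one demand query optimizes over all bundles and can locate a planted bundle at once. To prove that a most valuable bundle of a given size is hard to find, \cite{BDK23} surround the planted bundle with a dense random family of decoys. A demand query can then be answered by examining bundles from the cheapest upward until a decoy is met, and this happens quickly. We bring this idea from optimization to equilibrium computation.

\paragraph{Our Results.} Call an allocation \emph{$\alpha$-stable} if the marginal value of each item to any other bidder is at most $\alpha$ times its marginal value to its owner. The $1$-stable allocations are exactly the local optima. The allocation of an $\alpha$-endowed equilibrium is always $\alpha$-stable, and we prove our lower bounds for this weaker requirement.

\headline{I} For every $\alpha\geq 2$, a randomized algorithm that finds an $\alpha$-endowed equilibrium for two submodular bidders makes $\Omega(2^{m/13}/m^3)$ value and demand queries. This holds even if the algorithm is given one of the valuations in full.

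\resume The bound does not depend on $\alpha$, and the values in the hard instances are integers with $O(m(m+\log\alpha))$ bits. So even an exponentially strong endowment effect does not help. Since $O(2^m)$ value queries reveal both valuations, the primitive complexity of the problem is $2^{\Theta(m)}$. When both valuations are private, no other type of query helps either:

\headline{II} For every $\alpha\geq 2$, the randomized communication complexity of finding an $\alpha$-endowed equilibrium for two bidders with coverage valuations is $2^{\Omega(m)}$.

\resume The difficulty also persists when the valuations have short descriptions:

\headline{III} For every $\alpha\geq 2$, finding an $\alpha$-endowed equilibrium for two bidders with explicitly given coverage valuations is PLS-complete, even if each element is covered by at most four items.

\resume Theorems I and II come from one reduction. It starts from a variant of the \textsc{VetoLS} problem of \cite{BDN19}, in which Alice ranks the candidate solutions and Bob decides which of them are valid. The main obstacle is that every step of an exponentially long search must improve by a factor of $\alpha$, while all numbers have polynomially many bits. We therefore let Bob's bundle contain a binary counter that records the rank reached so far. Each step of the search raises the rank, which lets a counter bit be set, and the gain from that bit pays for all changes at lower scales. The use of value bits with widely separated weights follows the PLS-hardness proofs of Krentel \cite{Kre90} and of Skopalik and V\"ocking \cite{SV08}. Our implementation uses only single-item transfers between two submodular bidders, and each valuation depends only on its owner's input.

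For Theorem I we then hide Bob's valid candidates among random decoys. In \cite{BDK23} the decoys are unknown to the algorithm. Here the algorithm can read almost all of them from Alice's valuation, so we show that they work against all price vectors simultaneously. Theorem II replaces the decoys by the lifting theorem of G\"o\"os, Pitassi and Watson \cite{GPW17}. Theorem III is a separate and shorter reduction from a problem of Scheder and Tantow \cite{ST25}.

\paragraph{Connections to Other Problems.} Our bounds extend the hardness of exact local optima in \cite{BDO18,BDN19} to every approximation factor. It matters that the factor is measured against the marginal value of the moved item. If one only forbids moves that gain more than an $\varepsilon$ fraction of the optimal welfare, then local search ends after $1/\varepsilon$ moves (see \cite{OPS04} for a general treatment).

In simultaneous second-price auctions with submodular bidders, the greedy algorithm finds a pure Nash equilibrium in which all losing bids are zero \cite{CKS16}. Dobzinski, Fu and Kleinberg \cite{DFK15} study the complexity of equilibria of these auctions, and handle demand queries with techniques from \cite{BDO12}. Suppose we require every losing bid to be at least a $1/\alpha$ fraction of the bidder's marginal value, which relaxes the no-underbidding condition of \cite{FS23}. No winner wants to drop an item, so every equilibrium allocation is then $\alpha$-stable, and our lower bounds apply.

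\paragraph{Future Directions.} Local search finds an endowed equilibrium in pseudo-polynomial time, so large values are necessary for hardness. We do not know the exact tradeoff between $\alpha$, the precision of the values and the number of queries. We also do not know whether Theorem I holds when the known valuation is gross substitutes, or whether ``four'' in Theorem III can be reduced.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Valuations.} There is a set $M$ of $m$ items. A valuation is a monotone function $v:2^M\to\R_+$ with $v(\emptyset)=0$. We write $S+j$ and $S-j$ for adding and removing an item, and $v(j|S)=v(S+j)-v(S)$. A valuation is \emph{submodular} if $v(j|S)\geq v(j|T)$ whenever $S\subseteq T$ and $j\notin T$. A \emph{coverage} valuation is given by a collection of weighted elements, each covered by some set of items, and $v(S)$ is the total weight of the elements covered by at least one item of $S$. Coverage valuations are submodular.

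\paragraph{Equilibria.} An \emph{allocation} is a partition $(S_1,\ldots,S_n)$ of $M$. Together with prices $p\in\R_+^M$ it is an \emph{$\alpha$-endowed equilibrium} if for every bidder $i$ the bundle $S_i$ maximizes
\[
v_i(T)+(\alpha-1)\,v_i(T\cap S_i)-p(T)
\]
over all $T\subseteq M$, where $p(T)=\sum_{j\in T}p_j$. An allocation is \emph{$\alpha$-stable} if
\[
v_{i'}(j|S_{i'})\leq \alpha\cdot v_i(j|S_i-j)\qquad\text{for all } i\neq i' \text{ and } j\in S_i .
\]
A welfare-maximizing allocation is $\alpha$-stable for every $\alpha\geq1$. The next lemma relates the two notions. Its second part with $\beta=1$ is the existence theorem of \cite{BDO18}. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:stable}
The allocation of an $\alpha$-endowed equilibrium is $\alpha$-stable. Conversely, if the valuations are submodular, an allocation is $\beta$-stable and $\alpha\geq 1+\beta$, then the prices $p_j=\beta\cdot v_i(j|S_i-j)$ for $j\in S_i$ make it an $\alpha$-endowed equilibrium.
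\end{lemma}

\paragraph{Queries.} A \emph{value query} returns $v(S)$ for a given bundle $S$. A \emph{demand query} receives item prices $p$ and returns a bundle that maximizes $v(S)-p(S)$, together with its value. As in \cite{BDK23}, an algorithm must be correct however the oracle breaks ties. In the communication model each bidder knows his own valuation and must learn his own bundle. Randomized algorithms and protocols must succeed with probability at least $2/3$ on every input, and we count their worst-case cost.

Items that are worthless to both bidders do not affect stability. We can therefore pad our instances to any larger number of items.

\section{Stable Allocations and Search with Vetoes}\label{sec:reduction}

We reduce from the following \emph{veto problem}, which has parameters $k$ and $L$. A \emph{word} is a string in $\{0,1\}^k$.
\begin{itemize}
\item Alice holds a \emph{rank} $\rho(w)\in\{0,\ldots,2^L-1\}$ for every word $w$. She also holds up to two \emph{successors} $s_1(w),s_2(w)$ of every word $w$, each of rank larger than $\rho(w)$.
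\item Bob holds a nonempty set $G$ of \emph{valid} words.
\end{itemize}
A \emph{solution} is a valid word that has no valid successor.

\begin{theorem}\label{thm:reduction}
For every $\alpha\geq1$ there are submodular valuations $v_A$ and $v_B$ on $m=6k+L$ items with the following properties. The valuation $v_A$ depends only on Alice's input and $v_B$ only on Bob's. Their values are integers with $O(m(m+\log\alpha))$ bits. From any $\alpha$-stable allocation, Alice can compute a solution of the veto problem using only her own input.
\end{theorem}

\subsection{The Valuations}

The items are $M=X\cup Y$, where $X=\mathbb{Z}_3\times[k]\times\{0,1\}$ and $Y=\{y_1,\ldots,y_L\}$. The items of $X$ encode words in three \emph{zones}, and the items of $Y$ form the counter. The counter value of a bundle $S$ is $y(S)=\sum_{b:\,y_b\in S}2^{b-1}$. For an integer $r$ we write $r_b$ for its bit of weight $2^{b-1}$, and $r^{\geq c}=\lfloor r/2^{c-1}\rfloor$.

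\paragraph{Blocks and patterns.} The \emph{block} of the word $w$ in zone $a\in\mathbb{Z}_3$ is $[w]_a=\{(a,i,w_i):i\in[k]\}$. A block has the rank and the validity of its word. The successors of the block $V=[w]_a$ are $[s_1(w)]_{a+1}$ and $[s_2(w)]_{a+2}$, when these are defined. Let $N(V)$ be the union of $V$ and its successors. These blocks lie in different zones, so they are the only blocks contained in $N(V)$.

The \emph{patterns} of $V$ are the set $V$ itself and the sets $V+j$ for $j\in X\setminus N(V)$. All of them have rank $\rho(V)$. If a set arises from two different blocks, we count it as two patterns.

\paragraph{Alice's valuation.} Each pattern $C$ of rank $r$ has the following \emph{tests}:
\begin{itemize}
\item one test of level $0$, the set $C\cup\{y_b: r_b=1\}$;
\item for each $c\in[L]$ with $r_c=0$, one test of level $c$, the set $C\cup\{y_c\}\cup\{y_b: b>c,\ r_b=1\}$.
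\end{itemize}
There are at most $K=3\cdot 2^k(6k+1)(L+1)$ tests. Let $\Lambda=\lfloor\alpha K\rfloor+1$, so that $\Lambda>\alpha K$. A test of level $c$ has weight $\Lambda^{2c+1}$. We define $v_A(T)$ to be the total weight of the tests that intersect $T$. This is a coverage valuation.

\paragraph{Bob's valuation.} A bundle is \emph{good} if it contains a valid block, and \emph{bad} otherwise. Let $H=\Lambda^{2L+2}$ and
\begin{equation}\label{eq:bob}
v_B(S)=|S\cap X|+\sum_{b:\,y_b\in S}\Lambda^{2b}+H\cdot\bigl(2^{|X|}-\phi(S)\bigr),
\qquad
\phi(S)=\begin{cases}2^{|X\setminus S|}& S\text{ is bad},\\ 0& S\text{ is good}.\end{cases}
\end{equation}
Since $\log\Lambda=O(m+\log\alpha)$, the values of $v_A$ and $v_B$ have the length claimed in Theorem~\ref{thm:reduction}.

\subsection{Auxiliary Claims}

The only properties of $v_B$ that the reduction uses are those in the next claim, which is proved in Appendix~\ref{app}.

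\begin{claim}\label{cl:bob}
The function $v_B$ is a submodular valuation. For $y_b\notin S$ we have $v_B(y_b|S)=\Lambda^{2b}$. For $j\in X\setminus S$ we have $v_B(j|S)=1$ if $S$ is good, and $v_B(j|S)\geq H$ if $S$ is bad.
\end{claim}

The tests compare the counter with the ranks of the patterns.

\begin{claim}\label{cl:tests}
Let $C$ be a pattern of rank $r$ and let $S$ be a bundle.
\begin{enumerate}
\item If $S$ contains a test of $C$, then $y(S)\geq r$. If this test has level $c\geq 1$, then $y(S)^{\geq c}>r^{\geq c}$.
\item Suppose that $C\subseteq S$. If $y(S)=r$, then $S$ contains the level-$0$ test of $C$. If $y(S)>r$, then $S$ contains a test of $C$ of positive level.
\end{enumerate}
\end{claim}
\begin{proof}
If $S$ contains the level-$0$ test, then $y(S)$ has a one wherever $r$ does. If $S$ contains the test of level $c\geq1$, then $y(S)$ has a one wherever $r$ does above position $c$, and also at position $c$, where $r$ has a zero. This proves the first part. In the second part the case $y(S)=r$ is immediate. If $y(S)>r$, take the test whose level is the highest position at which the two numbers differ.
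\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

For $j\in T$, let $A(j,T)$ be the total weight of the tests that contain $j$ and are contained in $T$. Note that $A(j,T)=v_A(j|M\setminus T)$. Fix an $\alpha$-stable allocation in which Bob holds $S$ and Alice holds $M\setminus S$. Stability says that
\begin{align}
A(j,S)&\leq\alpha\cdot v_B(j|S-j) &&\text{for all } j\in S, \label{eq:in}\\
v_B(j|S)&\leq\alpha\cdot A(j,S+j) &&\text{for all } j\notin S. \label{eq:out}
\end{align}
We determine the structure of $S$ in four claims.

\begin{claim}\label{cl:good}
The bundle $S$ is good.
\end{claim}
\begin{proof}
Suppose that $S$ is bad. The set $X$ is good because $G\neq\emptyset$, so there is an item $j\in X\setminus S$. Then $v_B(j|S)\geq H>\alpha K\Lambda^{2L+1}\geq\alpha A(j,S+j)$, which contradicts \eqref{eq:out}.
\end{proof}

In particular, $S$ contains a pattern. Let $r^*$ be the smallest rank of a pattern contained in $S$.

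\begin{claim}\label{cl:counter}
$y(S)=r^*$.
\end{claim}
\begin{proof}
Suppose that $y(S)>r^*$. By Claim~\ref{cl:tests}, $S$ contains a test of some level $c\geq1$, and this test contains $y_c$. Hence $A(y_c,S)\geq\Lambda^{2c+1}>\alpha\Lambda^{2c}$, which contradicts \eqref{eq:in}.

Now suppose that $y(S)<r^*$, and let $b$ be the highest position at which the two numbers differ. Then $y_b\notin S$. Let $S'=S+y_b$, so that $y(S')^{\geq c}=(r^*)^{\geq c}$ for all $c\geq b$. Consider any test contained in $S'$. Its pattern is contained in $S$ and thus has rank $r\geq r^*$. If the level $c$ of the test were at least $b$, Claim~\ref{cl:tests} would give $y(S')^{\geq c}>r^{\geq c}\geq(r^*)^{\geq c}$, which is false. So every test contained in $S'$ has level at most $b-1$. Therefore
\[
\alpha A(y_b,S')\leq\alpha K\Lambda^{2b-1}<\Lambda^{2b}=v_B(y_b|S),
\]
which contradicts \eqref{eq:out}.
\end{proof}

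\begin{claim}\label{cl:unique}
The bundle $S$ contains exactly one valid block $V$. This block is the only pattern of rank $r^*$ contained in $S$, and $S\cap X\subseteq N(V)$.
\end{claim}
\begin{proof}
Let $V\subseteq S$ be any valid block, and let $C\subseteq S$ be any pattern of rank $r^*$. By Claims~\ref{cl:tests} and~\ref{cl:counter}, $S$ contains the level-$0$ test of $C$. Thus $A(j,S)\geq\Lambda>\alpha$ for every $j\in C$. By \eqref{eq:in} we get $v_B(j|S-j)>1$, so $S-j$ is bad, and hence $j\in V$. This shows that $C\subseteq V$.

The pattern $C$ contains the block that it arises from, and all blocks have $k$ items. So that block is $V$, and $C=V$. Since $V$ and $C$ were arbitrary, both are unique, and $\rho(V)=r^*$. Finally, if $S$ contained an item $j\in X\setminus N(V)$, then $V+j$ would be a second pattern of rank $r^*$ in $S$.
\end{proof}

\begin{claim}\label{cl:full}
$N(V)\subseteq S$.
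\end{claim}
\begin{proof}
Suppose that $j\in N(V)\setminus S$. Since $v_B(j|S)=1$, inequality \eqref{eq:out} gives a test that contains $j$ and is contained in $S+j$. Let $C$ be its pattern, and let $U$ be the block that $C$ arises from. Then $j\in C$, and $U\subseteq C\subseteq N(V)$ by Claim~\ref{cl:unique}. So $U$ is either $V$ or a successor of $V$.

The only pattern of $V$ that lies inside $N(V)$ is $V$ itself, and it does not contain $j$. Hence $U$ is a successor, and the rank of $C$ is larger than $\rho(V)=r^*=y(S+j)$. This contradicts the first part of Claim~\ref{cl:tests}.
\end{proof}

By Claim~\ref{cl:full} the successors of $V$ are contained in $S$, and by Claim~\ref{cl:unique} none of them is valid. So the word of $V$ is a solution. Alice can identify $V$ as the unique block of smallest rank in $S$. This completes the proof of Theorem~\ref{thm:reduction}. \qed

\section{Hardness of Finding an Endowed Equilibrium}\label{sec:hardness}

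We now prove that $\alpha$-stable allocations are hard to find in three models:
\begin{itemize}
\item with \textbf{value and demand queries} (Section~\ref{sec:queries});
\item with \textbf{arbitrary communication} (Section~\ref{sec:comm});
\item with \textbf{explicitly given} coverage valuations (Section~\ref{sec:pls}).
\end{itemize}
By Lemma~\ref{lem:stable}, the three theorems of this section imply Theorems I, II and III.

\subsection{An Exponential Lower Bound for Value and Demand Queries}\label{sec:queries}

\begin{theorem}\label{thm:queries}
Let $\alpha\geq1$. Consider a randomized algorithm that is given a submodular valuation $v_A$ in full, accesses a submodular valuation $v_B$ by value and demand queries, and finds an $\alpha$-stable allocation. Then the algorithm makes $\Omega(2^{m/13}/m^3)$ queries, where the hidden constant does not depend on $\alpha$.
\end{theorem}

We first show that the end of a hidden path is hard to find by looking up single nodes (Lemma~\ref{lem:path}). We then encode the path as a veto problem with decoys, and show that each query to $v_B$ can be answered with few lookups (Lemma~\ref{lem:simulate}).

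\subsubsection{Definitions and Auxiliary Claims}

\paragraph{The path problem.} Fix an integer $\ell\geq 4$. A \emph{node} is a pair $(t,x)$ of a \emph{layer} $t\in\{0,\ldots,2^\ell-1\}$ and a \emph{label} $x\in\{0,1\}^\ell$. A node $(t,x)$ that is not in the last layer has two children, $(t+1,\,x_2\cdots x_\ell b)$ for $b\in\{0,1\}$. The \emph{root} is $(0,0^\ell)$.

The input is a bit $z(u)$ for every node $u$, and $u$ is \emph{marked} if $z(u)=1$. The root is promised to be marked. The goal is to find a marked node with no marked child. A \emph{lookup} reads one bit of $z$.

The next lemma is a standard random-path argument in the style of Aldous \cite{Ald83}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:path}
A randomized algorithm that solves the path problem with probability at least $1/2$ on every input makes more than $(2^\ell-1)/\ell-1$ lookups.
\end{lemma}

\paragraph{From paths to vetoes.} Suppose that Alice gives each node $u$ a distinct word $W(u)$, its \emph{name}. She defines her input to the veto problem, with $L=\ell+1$, as follows. The name of a node in layer $t$ has rank $t+1$, and its successors are the names of the node's children. Every other word has rank $0$, and its only successor is the name of the root.

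\begin{claim}\label{cl:names}
Suppose that for every node $u$, the word $W(u)$ is valid if and only if $u$ is marked. Then every solution of the veto problem is the name of a solution of the path problem.
\end{claim}
\begin{proof}
The name of the root is valid, so no word of rank $0$ is a solution. A valid name with no valid successor belongs to a marked node with no marked child.
\end{proof}

\paragraph{The decoys.} If only names were valid, then one demand query could return the name of the deepest marked node. Claim~\ref{cl:names} lets us declare other words valid as we please, and we use them as decoys.

Let $k=2\ell+1$, and view a word as a pair $(u,b)$ of a node and a bit. Choose an independent uniformly random bit $\mu(u)$ for every node $u$, and set
\[
W(u)=(u,\mu(u)),\qquad G=\{(u,B(u)) : u\text{ is a node}\},\qquad\text{where } B(u)=\mu(u)\oplus z(u)\oplus 1 .
\]
Then $W(u)\in G$ exactly when $z(u)=1$. Let $v_A$ and $v_B$ be the valuations of Section~\ref{sec:reduction} for this veto problem. The valuation $v_A$ depends on $\mu$ but not on $z$. For every fixed $z$, the bits $B(u)$ are independent and uniform.

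\begin{lemma}\label{lem:simulate}
There is a tie-breaking rule for demand queries such that for every $z$ the following holds with probability at least $1-(3/4)^{k^2}$ over $\mu$. Given $\mu$, every value or demand query to $v_B$ can be answered with at most $24k^2$ lookups.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:simulate}: Simulating Demand Queries by Lookups}

For $\theta\in\R^k$, the \emph{$\theta$-order} lists all words $w$ by increasing $\langle\theta,w\rangle$, with ties broken lexicographically. We first show that no such order can avoid the valid words for long.

\begin{claim}\label{cl:scan}
With probability at least $1-(3/4)^{k^2}$, for every $\theta\in\R^k$ one of the first $4k^2$ words in the $\theta$-order is valid.
\end{claim}
\begin{proof}
Note that $4k^2\leq 2^k$, since $k\geq 9$. A fixed list of $4k^2$ distinct words involves at least $2k^2$ distinct nodes. Pick one listed word for each of these nodes. The picked words are valid independently with probability $1/2$, so the list contains no valid word with probability at most $4^{-k^2}$.

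It remains to count the orders. The $\theta$-order is determined by the signs of $\langle\theta,d\rangle$ for the nonzero vectors $d\in\{-1,0,1\}^k$. These vectors define $h=(3^k-1)/2$ hyperplanes. Let $f(h,k)$ be the largest number of faces, that is, of sign vectors, of an arrangement of $h$ hyperplanes in $\R^k$. A new hyperplane splits each face that it crosses into three, so $f(h,k)\leq f(h-1,k)+2f(h-1,k-1)$. By induction,
\[
f(h,k)\leq\sum_{i\leq k}2^i\binom{h}{i}\leq(2h+1)^k=3^{k^2}.
\]
The claim follows by a union bound over the orders.
\end{proof}

Assume from now on that the event of Claim~\ref{cl:scan} holds. Given item costs $\gamma\in\R^X$, we can then find a cheapest valid block with at most $12k^2$ lookups. Indeed, the cost of $[w]_a$ is a constant plus $\langle\theta,w\rangle$, where $\theta_i=\gamma_{(a,i,1)}-\gamma_{(a,i,0)}$. In each of the three zones we scan the corresponding order up to its first valid word, and checking a word takes one lookup. We keep the cheapest of the three resulting blocks, preferring the lowest zone in a tie.

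\paragraph{Value queries.} By \eqref{eq:bob}, to compute $v_B(S)$ we only need to know whether $S$ is good. Give cost $0$ to the items in $S$ and cost $1$ to all other items. Then $S$ is good if and only if the cheapest valid block has cost $0$. This takes at most $12k^2$ lookups.

\paragraph{Demand queries.} Fix prices $p$. Let $q_j=1-p_j$ for $j\in X$, and let $q_{y_b}=\Lambda^{2b}-p_{y_b}$. Up to an additive constant, the profit of a bundle $S$ is $q(S)-H\phi(S)$. We compute two candidates.
\begin{itemize}
\item Let $P=\{j:q_j>0\}$, and let $V^*$ be a cheapest valid block under the costs $\gamma_j=\max\{0,-q_j\}$. Among the supersets of a block $V$, the largest value of $q$ is $q(P\cup V)=q(P)-\gamma(V)$. Hence $P\cup V^*$ is a most profitable good bundle.
\item Let $S^\circ$ be the lexicographically first bundle that maximizes $q(S)-H\cdot 2^{|X\setminus S|}$. Finding it takes no lookups. This expression is at most $q(S)-H\phi(S)$ for every bundle, with equality for bad bundles. Hence $S^\circ$ is at least as profitable as every bad bundle.
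\end{itemize}
One of the two candidates is therefore in the demand. We compute $v_B(S^\circ)$ by a value query and return the more profitable candidate, preferring the first in a tie. This takes at most $24k^2$ lookups in total.

If the scans are allowed to run for as long as needed, the same procedure answers demand queries for every nonempty $G$. We take it as the tie-breaking rule. \qed

\medskip
We can now prove Theorem~\ref{thm:queries}. Suppose that an algorithm finds an $\alpha$-stable allocation with $Q$ queries on instances with $m=6k+L=13\ell+7$ items. We use it to solve the path problem. Draw $\mu$, give $v_A$ to the algorithm, and answer its queries to $v_B$ as in Lemma~\ref{lem:simulate}, giving up if a query needs more than $24k^2$ lookups. By Theorem~\ref{thm:reduction} and Claim~\ref{cl:names}, an $\alpha$-stable allocation yields a solution of the path problem with no further lookups.

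On every input $z$ we succeed with probability at least $2/3-(3/4)^{k^2}\geq1/2$, and we make at most $24k^2Q$ lookups. Lemma~\ref{lem:path} now gives $Q=\Omega(2^\ell/\ell^3)=\Omega(2^{m/13}/m^3)$. \qed

\subsection{An Exponential Lower Bound for Communication}\label{sec:comm}

\begin{theorem}\label{thm:comm}
Let $\alpha\geq1$. A randomized protocol that finds an $\alpha$-stable allocation for two bidders with coverage valuations communicates $2^{\Omega(m)}$ bits, where the hidden constant does not depend on $\alpha$.
\end{theorem}

We use the following lifting theorem, which applies to search problems with a promise.

\begin{theorem}[\cite{GPW17}]\label{thm:lifting}
Let $f$ be a search problem on inputs $z\in\{0,1\}^n$. Suppose that Alice holds pointers $\pi_1,\ldots,\pi_n\in[n^{256}]$, that Bob holds strings $\sigma_1,\ldots,\sigma_n\in\{0,1\}^{n^{256}}$, and that a randomized protocol with $c$ bits solves $f$ on the input $z_i=\sigma_i[\pi_i]$ with error at most $1/3$. Then a randomized decision tree with $O(c/\log n)$ queries solves $f$ with error at most $1/3+o(1)$.
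\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Let $f$ be the path problem, so that $n=2^{2\ell}$ is the number of nodes. By Lemma~\ref{lem:path} and Theorem~\ref{thm:lifting}, its two-party version requires $\Omega(2^\ell)$ bits.

View a word as a pair $(u,i)$ of a node and an index $i\in[n^{256}]$, so that $k=514\ell$. Alice names the node $u$ by $W(u)=(u,\pi_u)$. Bob declares $(u,i)$ valid if $\sigma_u[i]=1$. The hypothesis of Claim~\ref{cl:names} holds, and $G$ is nonempty because the root is marked. Each player can build his or her own valuation of Section~\ref{sec:reduction}, on $m=O(\ell)$ items, without communication. Once they find an $\alpha$-stable allocation, Alice computes a solution of the path problem and announces it with $2\ell$ more bits. So the protocol uses $\Omega(2^\ell)=2^{\Omega(m)}$ bits.

It remains to make $v_B$ a coverage valuation. Replace the last term of \eqref{eq:bob} by one element of weight $H$ for each bad set $T\subseteq X$, covered by the items of $X\setminus T$. If $S$ is good, then it lies inside no bad set and covers all these elements. If $S$ is bad, then every $j\in X\setminus S$ newly covers the element of $T=S\cap X$. So Claim~\ref{cl:bob} still holds, and with it Theorem~\ref{thm:reduction}.
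\end{proof}

\subsection{PLS-Completeness for Explicit Coverage Valuations}\label{sec:pls}

\begin{theorem}\label{thm:pls}
For every $\alpha\geq1$, finding an $\alpha$-stable allocation for two explicitly given coverage valuations is PLS-complete, even if each element is covered by at most four items.
\end{theorem}

The problem is in PLS because every local optimum is $\alpha$-stable. For $\alpha\geq2$, Lemma~\ref{lem:stable} also turns a local optimum into an $\alpha$-endowed equilibrium in polynomial time. For hardness we use the following result.

\begin{theorem}[\cite{ST25}]\label{thm:lexsat}
The following problem is PLS-complete. The input is a list of clauses $C_1,\ldots,C_h$, each with at most four literals, where $C_t$ has weight $2^t$. The goal is to find an assignment such that no flip of a single variable increases the total weight of the satisfied clauses.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pls}]
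A flip increases the weight exactly when the clause of highest index whose status changes becomes satisfied. We may assume that no clause contains both a variable and its negation. We may also assume that every variable appears in a unit clause, since adding clauses at the start of the list keeps every improving flip improving. Let $\Lambda=\lfloor\alpha h\rfloor+1$.

There are two items $(x,0)$ and $(x,1)$ for every variable $x$. The item $(x,b)$ \emph{supports} a clause if setting $x=b$ makes one of its literals true, and \emph{opposes} the clause if it makes one of its literals false. The valuations are as follows.
\begin{itemize}
\item For each clause $C_t$, Alice has an element of weight $\Lambda^t$, covered by the items that oppose $C_t$.
\item For each clause $C_t$, Bob has an element of weight $\Lambda^t$, covered by the items that support $C_t$. For each variable $x$ he also has an element of weight $\Lambda^{h+1}$, covered by $(x,0)$ and $(x,1)$.
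\end{itemize}
Fix an $\alpha$-stable allocation. Bob holds at least one item of every variable. Otherwise his marginal value for such an item would be at least $\Lambda^{h+1}>\alpha h\Lambda^h$, while Alice's is at most $h\Lambda^h$.

Next, suppose that Bob holds both items of some variable $x$. Call a clause \emph{exposed} if it involves $x$ and Bob holds all the items that oppose it. The unit clause of $x$ is exposed. Let $C_t$ be the exposed clause of highest index, and let $(x,b)$ be the item of $x$ that opposes it. Alice's marginal value for $(x,b)$ is at least $\Lambda^t$.

Bob's marginal value for $(x,b)$ comes only from clauses that $(x,b)$ supports and that no other item of his supports. For such a clause he holds the opposing item of every other variable in it, and he also holds $(x,1-b)$. So the clause is exposed. It is not $C_t$, and thus its index is below $t$. Bob's marginal value is therefore at most $h\Lambda^{t-1}<\Lambda^t/\alpha$, which contradicts stability.

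Hence Bob holds exactly one item of each variable, and his bundle defines an assignment. Suppose that flipping some variable $x$ to the value $b$ increases the weight, and let $C_t$ be the clause of highest index whose status changes. No item of Bob supports $C_t$, so his marginal value for $(x,b)$ is at least $\Lambda^t$. Alice owns $(x,b)$. Her marginal value for it comes from the clauses that it opposes and whose other opposing items are all held by Bob. These are exactly the clauses that the flip would violate, and they all have index below $t$. So her marginal value is at most $h\Lambda^{t-1}<\Lambda^t/\alpha$, which again contradicts stability. The assignment is therefore locally optimal.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:stable}}

Consider an $\alpha$-endowed equilibrium and an item $j\in S_i$. Bidder $i$ does not prefer $S_i-j$, so $p_j\leq\alpha\, v_i(j|S_i-j)$. A bidder $i'\neq i$ does not prefer $S_{i'}+j$, so $v_{i'}(j|S_{i'})\leq p_j$. Hence the allocation is $\alpha$-stable.

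For the converse, fix a bidder with valuation $v$ and bundle $S$, and consider any bundle $T$. Let $D=S\setminus T$, $E=T\setminus S$ and $\delta=v(S)-v(S\setminus D)$. By monotonicity, submodularity and $\beta$-stability,
\[
v(T)\leq v(S\cup E)\leq v(S)+\sum_{j\in E}v(j|S)\leq v(S)+p(E).
\]
Submodularity also gives $p(D)=\beta\sum_{j\in D}v(j|S-j)\leq\beta\delta$. Therefore
\begin{align*}
v(T)+(\alpha-1)v(T\cap S)-p(T)
&\leq v(S)+p(E)+(\alpha-1)\bigl(v(S)-\delta\bigr)-p(S)+p(D)-p(E)\\
&\leq \alpha v(S)-p(S)-(\alpha-1-\beta)\delta .
\end{align*}
The last expression is at most $\alpha v(S)-p(S)$, which is the endowed profit of $S$. \qed

\subsection{Proof of Claim~\ref{cl:bob}}

The empty set is bad, so $v_B(\emptyset)=0$. The function $\phi$ depends only on $S\cap X$, which gives the marginal value of $y_b$.

Let $j\in X\setminus S$. If $S$ is good, then so is $S+j$, and $v_B(j|S)=1$. If $S$ is bad, then $\phi(S+j)\leq\phi(S)/2$ and $\phi(S)\geq2$, so $v_B(j|S)\geq H$. In particular $v_B$ is monotone.

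The first two terms of \eqref{eq:bob} are additive. For submodularity it thus suffices to show that
\[
\phi(S)+\phi(S+j+j')\geq\phi(S+j)+\phi(S+j')
\]
for all distinct $j,j'\in X\setminus S$. If $S$ is good, all four terms are zero. If $S$ is bad, each term on the right is at most $\phi(S)/2$. \qed

\subsection{Proof of Lemma~\ref{lem:path}}

Let $T=2^\ell$, and choose independent uniform bits $\xi_1,\ldots,\xi_{T-1}$. Starting at the root, move from layer $t-1$ to layer $t$ by appending the bit $\xi_t$. Mark exactly the nodes of this path. The only solution is the last node of the path, in layer $T-1$. The path node in layer $t$ is determined by $\xi_1,\ldots,\xi_t$, and for $t\geq\ell$ its label is $\xi_{t-\ell+1}\cdots\xi_t$.

By averaging over the coins, it suffices to show that a deterministic algorithm with $q$ lookups, where $(q+1)\ell\leq T-1$, succeeds with probability less than $1/2$ on this distribution. We may assume that it makes exactly $q$ lookups, and we regard its output as lookup number $q+1$.

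Consider a modified run, in which the $i$-th lookup is answered correctly if its layer is smaller than $i\ell$, and is answered by $0$ otherwise. In this run the first $i-1$ answers are determined by $\xi_1,\ldots,\xi_{(i-1)\ell}$, and hence so is the node of the $i$-th lookup. Let $E_i$ be the event that this node is marked and lies in a layer $t\geq i\ell$. The label of the path node in such a layer is uniform and independent of $\xi_1,\ldots,\xi_{(i-1)\ell}$. So $\Pr[E_i]\leq2^{-\ell}$.

If none of $E_1,\ldots,E_{q+1}$ occurs, then the modified run coincides with the real run. The output is then not the last node of the path, because that node lies in layer $T-1\geq(q+1)\ell$. The success probability is therefore at most $(q+1)2^{-\ell}\leq1/\ell<1/2$. \qed

\end{document}
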